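\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{opr}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\title{Mirror Symmetry for Dual Polyhedra\\ by Counting Connected Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Calabi-Yau hypersurfaces $Z$ and $Z'$ attached to dual
reflexive polyhedra $\Delta$ and $\Delta^*$ of dimension $n\geq 4$, and give
a short proof of Batyrev's theorem $h^{n-2,1}(Z)=h^{1,1}(Z')$. Comparing $Z$
with the toric boundary turns $h^{n-2,1}(Z)+n$ into the dimension of a space
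of global sections. This space and the boundary divisors of $Z'$ are both
counted by the connected components of faces of $\Delta^*$ with their lattice
points removed. The proof needs no mixed Hodge structures, no spectral
sequences and no higher cohomology of strata. The explicit formulas for the
two Hodge numbers follow as a corollary.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Mirror symmetry predicts that Calabi-Yau $3$-folds occur in pairs $V,V'$ with
\begin{equation}\label{mirror}
h^{2,1}(V)=h^{1,1}(V'),\qquad h^{1,1}(V)=h^{2,1}(V').
\end{equation}
Batyrev obtained such pairs from the duality of convex polyhedra. Let $\Delta$
be a reflexive polyhedron of dimension $n$, with dual $\Delta^*$. A
$\Delta$-regular Laurent polynomial $f$ defines a Calabi-Yau hypersurface in
the toric variety of $\Delta$. Any maximal projective triangulation of
$\partial\Delta^*$ gives a partial resolution $\hat Z_f$ of this hypersurface.
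As in \cite[\S4.2]{B1}, these are the varieties meant below by
\emph{MPCP-desingularizations}; the definitions are recalled in Sections 2
and 3. The main result of \cite{B1} and of Part I of \cite{B2}
(Theorem 4.4.3 in both) is the following.

\begin{theo}[Batyrev]\label{main}
Let $\Delta$ be a reflexive polyhedron of dimension $n\geq4$. Let $f$ be
$\Delta$-regular and $g$ be $\Delta^*$-regular, and let $\hat Z_f$, $\hat Z_g$
be MPCP-desingularizations. Then
\[ h^{n-2,1}(\hat Z_f)=h^{1,1}(\hat Z_g), \]
and the right side is the Picard number of $\hat Z_g$.
\end{theo}

The original proof stratifies both varieties and applies the results of
Danilov and Khovanski\u{\i} \cite{DK} on the mixed Hodge structures of the
strata. It yields two formulas, each with two correction terms, which are
then seen to agree. The shortest proof known to us is the hypersurface case of
the work of Batyrev and Borisov \cite[\S8]{BB1}; see also \cite[\S4.1]{CK}. It
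reaches the same formulas by coherent cohomology. Its input is the cohomology,
in all degrees, of the inverse of a nef line bundle on each toric divisor,
expressed by interior lattice points of faces. The duality of all
string-theoretic Hodge numbers is proved in \cite{BB2} with intersection
cohomology. When unimodular triangulations exist, there is also a tropical
proof \cite{MR}.

The purpose of this paper is to prove Theorem \ref{main} without first finding
the formulas. Let $M$ and $N$ be the lattices of $\Delta$ and $\Delta^*$. Let
$L$ be the anticanonical bundle of the toric variety containing $\hat Z_f$,
and let $S$ be the union of its orbit closures of codimension $2$. A lattice
point $m\in\partial\Delta$ defines a face $\Delta^*_m$ of $\Delta^*$. It also
defines a divisor $D'_m$ of the toric variety containing $\hat Z_g$. Write
$b_0$ for the number of connected components. The whole proof is the chain
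\begin{equation}\label{chain}
h^{n-2,1}(\hat Z_f)+n
= h^0(L|_S)
= \sum_{m} b_0(\Delta^*_m\setminus N)
= \sum_{m} b_0(\hat Z_g\cap D'_m)
= h^{1,1}(\hat Z_g)+n,
\end{equation}
where $m$ runs over $\partial\Delta\cap M$.

The simplification lies in the first equality. The two correction terms in the
formula for $h^{n-2,1}$ come from automorphisms and from deformations of the
ambient toric variety. These enter in the same way for $\hat Z_f$ and for the
toric boundary, so they cancel when the two divisors are compared. After that,
only locally constant functions have to be counted. The method is aimed at
Theorem \ref{main} alone: we do not recover the further Hodge numbers or the
complete intersections treated in \cite{BB1,BB2}.

Several ingredients have earlier sources.
\begin{itemize}
\item Matching monomials with divisors of the mirror is the idea of
Aspinwall, Greene and Morrison \cite{AGM}, who treat the polynomial and toric
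subspaces. Roan \cite{R} matches the full spaces after describing each of
them explicitly.
\item The relation of non-polynomial deformations to deformations of the
ambient variety is due to Mavlyutov \cite{Ma}; see also \cite{AMP}. Ilten
\cite{I} counts deformations of smooth toric varieties by components of graphs.
\item For a smooth ambient variety, $L|_S$ is the sheaf of first order
deformations of the boundary, as in Friedman \cite{F}. Reading mirror symmetry
from a degenerate member of the family is the point of view of Gross and
Siebert \cite{GS}; see also \cite{Bo}.
\item The count of boundary divisors in the last two equalities of
(\ref{chain}) is Batyrev's. We derive it from the conormal and residue
sequences, which is the lowest degree of the method of \cite{BB1}.
\end{itemize}
We have not found the first two equalities of (\ref{chain}), or the resulting
proof, in the literature.

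\subsection{Outline of paper}

Sections 2 and 3 fix the notation and state the general theorems we use. These
are the standard vanishing theorems on a toric variety (\ref{toric}), the
Hodge decomposition for orbifolds (\ref{hodge}), and Bertini's connectedness
theorem (\ref{bertini}). No result of \cite{B1,B2,BB1,DK} is used.

Section 4 proves the four equalities in (\ref{chain}). Section 5 deduces
Theorem \ref{main}, the explicit formulas, and the relation (\ref{mirror}).

\section{The geometry of toric varieties}

Our reference for toric varieties is \cite{CLS}. Throughout, $n\geq4$.

\subsection{Reflexive polyhedra}

Let $M,N$ be dual lattices of rank $n$. Let $\T$ be the complex torus with
characters $X^m$, $m\in M$.

\begin{opr}
A lattice polyhedron $\Delta\subset M_\R$ with $0$ in its interior is
\emph{reflexive} if
\[ \Delta^*=\{y\in N_\R \mid \langle x,y\rangle\geq-1
\text{ for all } x\in\Delta\} \]
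is also a lattice polyhedron. For $v\in\partial\Delta^*$ and
$m\in\partial\Delta$ define the faces
\[ \Delta_v=\{x\in\Delta\mid\langle x,v\rangle=-1\},\qquad
\Delta^*_m=\{y\in\Delta^*\mid\langle m,y\rangle=-1\}. \]
\end{opr}

One has $\Delta^{**}=\Delta$, and $0$ is the only interior lattice point of
$\Delta$. If $m$ lies in the relative interior of a proper face $\Theta$, then
$\Delta^*_m$ is the \emph{dual face} $\Theta^*$, of dimension
$\operatorname{codim}\Theta-1$.

Let $l(\Theta)$ and $l^*(\Theta)$ be the numbers of lattice points in $\Theta$
and in its relative interior. For any lattice polyhedron $\Theta$ we have
\begin{equation}\label{punct}
b_0(\Theta\setminus M)=
\begin{cases}
0 & \text{if } \dim\Theta=0,\\
l^*(\Theta)+1 & \text{if } \dim\Theta=1,\\
1 & \text{if } \dim\Theta\geq2.
\end{cases}
\end{equation}

\subsection{Triangulations and charts}\label{charts}

\begin{opr}
A triangulation $\cT$ of $\partial\Delta^*$ is \emph{maximal projective} if
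its set of vertices is $\partial\Delta^*\cap N$ and the cones over its
simplices form the fan of a projective toric variety $P$.
\end{opr}

Such triangulations exist \cite{OP}; fix any one of them. A simplex $\tau$
gives an affine open set $U_\tau\subset P$, and
$U_\tau\cap U_{\tau'}=U_{\tau\cap\tau'}$, with $U_\emptyset=\T$. A vertex $v$
gives a divisor $D_v$, whose open orbit we call $\T_v$. Put
\[ D=\sum_v D_v,\qquad L=\cO_P(D),\qquad S=\bigcup_{v\neq w}D_v\cap D_w, \]
where $S$ has the reduced structure. The canonical sheaf of $P$ is $L^{-1}$,
and $H^0(L)$ has the basis $X^m$, $m\in\Delta\cap M$.

Let $\sigma$ be a maximal simplex, with vertices $v_1,\dots,v_n$. Then
$U_\sigma=\C^n/G$ for a finite diagonal group $G$. We call this $\C^n$ a
\emph{chart}. In its coordinates $X^m=\prod x_i^{\langle m,v_i\rangle}$, and
$D_{v_i}$ is the image of $\{x_i=0\}$. As $\sigma$ lies in a facet of
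$\Delta^*$, some vertex $m_\sigma$ of $\Delta$ satisfies
\[ X^{-m_\sigma}=x_1\cdots x_n. \]
Hence $L$ is a line bundle, generated over $U_\sigma$ by the global section
$X^{m_\sigma}$. Also $G\subset SL_n(\C)$, so $G$ acts freely where at most one
coordinate vanishes. Thus the charts are \'etale over $P\setminus S$.

On a variety with finite quotient singularities, $\Omega^p$ and $T$ denote the
direct images of the sheaves of $p$-forms and of vector fields on the smooth
locus. On $P$, by Hartogs' theorem, their sections are the $G$-invariant forms
and vector fields on the charts.

\begin{theo}[{\cite[Theorems 9.2.3, 9.2.10, 9.3.2]{CLS}}]\label{toric}
\leavevmode
\begin{enumerate}
\item[\rm(i)] $H^q(\cO_P)=H^q(L)=0$ for $q>0$.
\item[\rm(ii)] $H^q(L^{-1})=H^q(L^{-2})=0$ for $q<n$.
\item[\rm(iii)] $H^q(\Omega^p_P)=0$ for $q\neq p$.
\end{enumerate}
\end{theo}

Here (i) is Demazure's vanishing theorem for globally generated line bundles,
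(ii) is its Serre dual, and (iii) holds on every complete simplicial toric
variety.

\section{Hypersurfaces in toric varieties}

\subsection{Regularity conditions}\label{regular}

For a Laurent polynomial $f=\sum a_mX^m$ and a face $\Theta$ of $\Delta$, put
$f_\Theta=\sum_{m\in\Theta}a_mX^m$.

\begin{opr}
The polynomial $f$ is \emph{$\Delta$-regular} if its Newton polyhedron is
$\Delta$ and, for every face $\Theta$ including $\Delta$ itself, $f_\Theta$
and $df_\Theta$ have no common zero on $\T$. The
\emph{MPCP-desingularization} $Z=\hat Z_f\subset P$ is the zero scheme of $f$,
regarded as a section of $L$.
\end{opr}

Fix a $\Delta$-regular $f$. On a chart, $Z$ is given by the $G$-invariant
polynomial $u=x_1\cdots x_nf$.

\begin{lem}\label{transversal}
The hypersurface $\{u=0\}\subset\C^n$ is smooth and transversal to all
coordinate subspaces.
\end{lem}

\begin{proof}
Let $I\subset\{1,\dots,n\}$ and
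$\Theta=\Delta\cap\bigcap_{i\in I}\Delta_{v_i}$. Setting $x_i=0$ for $i\in I$
turns $u$ into $u_I=x_1\cdots x_nf_\Theta$. Since $(\C^*)^n\to\T$ is \'etale,
$u_I$ and $du_I$ have no common zero on $(\C^*)^n$. But $u_I$ does not involve
the $x_i$ with $i\in I$. So the same is true on the set where exactly these
coordinates vanish.
\end{proof}

Thus $Z$ and all $Z\cap D_v$ are locally finite quotients of smooth varieties,
and in particular normal. Moreover $Z\cap\T_v$ is dense in $Z\cap D_v$, and
$Z\cap S$ has codimension at least $2$ in $Z$. Forms and vector fields on $Z$
are therefore again the invariant ones on the charts. We define
$\Omega^1_Z(\log D)$ in the same way, allowing logarithmic poles along the
divisors $x_i=0$.

Taking $G$-invariants is exact, and the equations of $Z$ and $D$ are
invariant. Hence \emph{the exactness of the sheaf sequences below may be
checked on the charts}, where $Z$ is smooth and $Z+D$ has normal crossings.
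Likewise, adjunction gives $\Omega_Z^{n-1}\cong\cO_Z$, and contraction of
vector fields with forms of top degree gives
\begin{equation}\label{contract}
T_Z\cong\Omega_Z^{n-2},\qquad T_P\otimes L^{-1}\cong\Omega_P^{n-1}.
\end{equation}

\subsection{The cohomology of hypersurfaces}

\begin{theo}[{\cite[\S1]{St}}]\label{hodge}
A complex projective variety $V$ with finite quotient singularities has a
Hodge decomposition $H^k(V,\C)=\bigoplus_{p+q=k}H^{p,q}$, with
$H^{p,q}\cong H^q(\Omega^p_V)$ and $h^{p,q}=h^{q,p}$.
\end{theo}

\begin{theo}[{\cite[Theorem 3.3.3]{La}}]\label{bertini}
Let $V$ be an irreducible projective variety, and let
$\phi:V\to\mathbf{P}^r$ be a morphism with $\dim\phi(V)\geq2$. Then the
preimage of every hyperplane is nonempty and connected.
\end{theo}

\begin{lem}\label{vanish}
\leavevmode
\begin{enumerate}
\item[\rm(i)] $h^0(\cO_Z)=1$, and $h^q(\cO_Z)=h^0(\Omega_Z^q)=0$ for
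$0<q<n-1$.
\item[\rm(ii)] $H^q(L^{-1}|_Z)=0$ for $q<n-1$.
\item[\rm(iii)] For both $Y=Z$ and $Y=D$ one has $h^0(L|_Y)=h^0(L)-1$ and
$H^1(L|_Y)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Tensor $0\to L^{-1}\to\cO_P\to\cO_Y\to0$ with $\cO_P$, $L^{-1}$ and $L$
respectively, and apply \ref{toric}(i),(ii). The equality
$h^q(\cO_Z)=h^0(\Omega^q_Z)$ comes from \ref{hodge}.
\end{proof}

\section{Calabi-Yau hypersurfaces}

\subsection{The Hodge number $h^{n-2,1}(\hat Z_f)$}

The divisors $Z$ and $D$ are the zero schemes of the sections $f$ and $1$ of
$L$. We differentiate each equation along vector fields and compare the
results.

\begin{theo}\label{step1}
$h^{n-2,1}(Z)+n=h^0(L|_S)$.
\end{theo}

\begin{proof}
For $Z$ we have the normal sequence
\[ 0\to T_Z\to T_P|_Z\to L|_Z\to0. \]
By (\ref{contract}) and \ref{vanish}(i), $h^1(T_Z)=h^{n-2,1}(Z)$ and
$H^0(T_Z)=0$. The kernel of $T_P\to T_P|_Z$ is
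$T_P\otimes L^{-1}\cong\Omega_P^{n-1}$. Since $n-1>2$, it has no cohomology
in degrees $0,1,2$, by \ref{toric}(iii). So $H^q(T_P|_Z)=H^q(T_P)$ for
$q=0,1$. With \ref{vanish}(iii) we get the exact sequence
\begin{equation}\label{seqZ}
0\to H^0(T_P)\to H^0(L|_Z)\to H^1(T_Z)\to H^1(T_P)\to0.
\end{equation}

For $D$, the map $T_P\to L|_D$ is given on a chart by
$\xi\mapsto\xi(x_1\cdots x_n)$ modulo $x_1\cdots x_n$. Its kernel is free on
the fields $x_i\,\partial/\partial x_i$, which form a basis of the Lie algebra
$N_\C$ of $\T$. Its image is generated by the monomials $\prod_{j\neq i}x_j$.
These generate the ideal of the set where at least two coordinates vanish.
Hence
\[ 0\to N\otimes\cO_P\to T_P\to L|_D\to L|_S\to0 \]
is exact. Let $J\subset L|_D$ be the image of $T_P$. By \ref{toric}(i),
$H^0(J)=H^0(T_P)/N_\C$ and $H^1(J)=H^1(T_P)$. With \ref{vanish}(iii) we get
the exact sequence
\begin{equation}\label{seqD}
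0\to H^0(T_P)/N_\C\to H^0(L|_D)\to H^0(L|_S)\to H^1(T_P)\to0.
\end{equation}

Now compare dimensions in (\ref{seqZ}) and (\ref{seqD}), using
$h^0(L|_Z)=h^0(L|_D)$. The terms $h^0(T_P)$ and $h^1(T_P)$ cancel, and
$h^0(L|_S)=h^1(T_Z)+n$.
\end{proof}

\begin{prop}\label{step2}
$\displaystyle h^0(L|_S)=\sum_{m\in\partial\Delta\cap M}
b_0(\Delta^*_m\setminus N)$.
\end{prop}

\begin{proof}
The torus action grades all spaces of sections of $L|_S$ over invariant open
sets by $M$. Fix a degree $m\in M$. The monomial $X^m$ is a section of $L$
over $U_\tau$ if and only if $m\geq-1$ on $\tau$. It then vanishes exactly
along those $D_v$ with $\langle m,v\rangle>-1$. So the degree $m$ part of
$\Gamma(U_\tau,L|_S)$ is the line $\C X^m$ if
\[ \langle m,v\rangle\geq-1 \text{ for all vertices $v$ of $\tau$, with
equality for at least two,} \]
and is zero otherwise. Call $\tau$ \emph{good} in the first case. A global
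section of degree $m$ is a compatible family of sections over the $U_\tau$.
It is thus a function $c$ on the good simplices such that, for good $\tau$ and
any simplex $\tau'\supset\tau$,
\[ c(\tau)=c(\tau') \text{ if $\tau'$ is good},\qquad
c(\tau)=0 \text{ if $\tau'$ is not good}. \]

Suppose $c\neq0$. Every good simplex contains a good edge, so $c(e)\neq0$ for
some edge $e$. Then $m=-1$ on $e$, and every simplex $\sigma\supset e$ is
good. Therefore $m\geq-1$ on the pyramids with apex $0$ over these $\sigma$.
The pyramids form a neighbourhood in $\Delta^*$ of the midpoint of $e$. A
local minimum of a linear function on a convex set is a global minimum. So
$\min_{\Delta^*}m=-1$, that is, $m\in\partial\Delta$.

Now let $m\in\partial\Delta$ and $F=\Delta^*_m$. A simplex $\tau$ is good
exactly when its face $\tau\cap F$ has positive dimension. This property
passes to larger simplices, and $c(\tau)=c(\tau\cap F)$. So $c$ amounts to a
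function on the positive-dimensional simplices in $F$ which is constant along
inclusions. Since $\cT$ is maximal, the relative interiors of these simplices
partition $F\setminus N$. The sections of degree $m$ are therefore the locally
constant functions on $F\setminus N$.
\end{proof}

\subsection{The Hodge number $h^{1,1}(\hat Z_f)$}

\begin{theo}\label{step4}
The Picard number of $Z$ is $h^{1,1}(Z)$, and
\[ h^{1,1}(Z)+n=\sum_{v\in\partial\Delta^*\cap N}b_0(Z\cap D_v). \]
\end{theo}

\begin{proof}
Since $H^1(\cO_Z)=H^2(\cO_Z)=0$, the exponential sequence gives
$\operatorname{Pic}Z\cong H^2(Z,\mathbf{Z})$. By \ref{hodge}, this group has
rank $h^{1,1}(Z)$.

The forms $dX^m/X^m$ trivialize the logarithmic cotangent sheaf of $P$. So the
logarithmic conormal sequence and the residue sequence read
\begin{gather*}
0\to L^{-1}|_Z\to M\otimes\cO_Z\to\Omega^1_Z(\log D)\to0,\\
0\to\Omega^1_Z\to\Omega^1_Z(\log D)\to
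{\textstyle\bigoplus_v}\,\cO_{Z\cap D_v}\to0.
\end{gather*}
Both are exact by \ref{transversal}. The first one and \ref{vanish}(i),(ii)
show that $\Omega^1_Z(\log D)$ has $H^0=M_\C$ and $H^1=0$. Since
$H^0(\Omega^1_Z)=0$, the second one gives
\[ 0\to M_\C\to{\textstyle\bigoplus_v}\,H^0(\cO_{Z\cap D_v})
\to H^1(\Omega^1_Z)\to0. \]
Each $Z\cap D_v$ is reduced and projective, so
$h^0(\cO_{Z\cap D_v})=b_0(Z\cap D_v)$.
\end{proof}

\begin{prop}\label{step3}
$b_0(Z\cap D_v)=b_0(\Delta_v\setminus M)$ for every
$v\in\partial\Delta^*\cap N$.
\end{prop}

\begin{proof}
Put $\Theta=\Delta_v$. The global sections $X^m$ of $L$ with $m\notin\Theta$
vanish on $D_v$. So those with $m\in\Theta$ have no common zero on $D_v$, and
$Z\cap D_v$ is cut out by $f_\Theta$. We go through the three cases of
(\ref{punct}).

If $\Theta$ is a vertex, then $f_\Theta$ has no zero on $D_v$.

If $\Theta$ is an edge with lattice points $m_0,m_0+e,\dots,m_0+de$, then
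$f_\Theta=X^{m_0}p(X^e)$. By regularity, $p$ has $d$ distinct nonzero roots.
As $e$ is primitive, $X^e$ is one of a system of coordinates on the torus
$\T_v$. So $Z\cap\T_v$ has $d$ irreducible components. Its closure $Z\cap D_v$
is normal, and thus has $d=l^*(\Theta)+1$ connected components.

If $\dim\Theta\geq2$, the sections $X^m$ with $m\in\Theta$ map $D_v$ to a
projective space, with image of dimension $\dim\Theta$. The set $Z\cap D_v$ is
the preimage of a hyperplane, and \ref{bertini} applies.
\end{proof}

\section{Mirror symmetry}

\subsection{The duality of Hodge numbers}

\begin{proof}[Proof of Theorem \ref{main}]
Apply \ref{step1} and \ref{step2} to $(\Delta,f)$. Apply \ref{step4} and
\ref{step3} to $(\Delta^*,g)$, with the roles of $M$ and $N$ exchanged. This
gives
\[ h^{n-2,1}(\hat Z_f)+n
=\sum_{m\in\partial\Delta\cap M}b_0(\Delta^*_m\setminus N)
=h^{1,1}(\hat Z_g)+n. \]
The assertion about the Picard number is part of \ref{step4}.
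\end{proof}

We also recover the formulas of \cite[Theorems 4.3.7 and 4.4.2]{B1}.

\begin{coro}
Both $h^{n-2,1}(\hat Z_f)$ and $h^{1,1}(\hat Z_g)$ are equal to
\[ l(\Delta)-n-1-\sum_{\operatorname{codim}\Theta=1}l^*(\Theta)
+\sum_{\operatorname{codim}\Theta=2}l^*(\Theta)\,l^*(\Theta^*), \]
where $\Theta$ runs over faces of $\Delta$.
\end{coro}

\begin{proof}
Each of the $l(\Delta)-1$ lattice points $m\in\partial\Delta$ lies in the
relative interior of one face $\Theta$. By (\ref{punct}),
$b_0(\Delta_m^*\setminus N)$ is $0$, $1+l^*(\Theta^*)$ or $1$, according as
$\operatorname{codim}\Theta$ is $1$, $2$ or larger.
\end{proof}

\subsection{Calabi-Yau $3$-folds}

\begin{coro}
If $n=4$, then $\hat Z_f$ and $\hat Z_g$ are smooth Calabi-Yau $3$-folds which
satisfy {\rm(\ref{mirror})}. Their Euler characteristics are opposite.
\end{coro}

\begin{proof}
A triangle of $\cT$ has no lattice points besides its vertices, so the
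vertices affinely generate the lattice of its plane. This plane lies in a
hyperplane $\langle m_\sigma,\cdot\rangle=-1$. Hence the three vertices are
part of a basis of $N$, and on each chart $G$ acts freely outside the origin.
As $u(0)=a_{m_\sigma}\neq0$, Lemma \ref{transversal} shows that $\hat Z_f$ is
smooth. The same holds for $\hat Z_g$. Now apply Theorem \ref{main} to
$\Delta$ and to $\Delta^*$, and use $e=2(h^{1,1}-h^{2,1})$.
\end{proof}

\begin{exam}
Let $\Delta^*$ be the convex hull of the standard basis of $\mathbf{Z}^4$ and
$(-1,-2,-2,-2)$. Then $\hat Z_f$ resolves an octic in $\mathbf{P}(1,1,2,2,2)$.
The polyhedron $\Delta$ has $104$ boundary lattice points $m$. For $17$ of
them $\Delta^*_m$ is a vertex. For $3$ of them it is the edge with midpoint
$(0,-1,-1,-1)$, and $\Delta^*_m\setminus N$ has two components. For the other
$84$ this set is connected. Therefore
\[ h^{2,1}(\hat Z_f)=h^{1,1}(\hat Z_g)=84+2\cdot3-4=86. \]
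The three extra components account for the three non-polynomial deformations
of $\hat Z_f$, and equally for the three non-toric divisor classes of
$\hat Z_g$.
\end{exam}

\end{document}
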